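# An activation gap makes the runaway temperature of thermal avalanches logarithmic in system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the thermal avalanches of an undriven two-dimensional elastoplastic model with a randomly oriented Eshelby propagator. Recent simulations of this model found a crossover to runaway avalanches at a temperature fitted by $T_c(L)\propto L^{-0.23}$. We prove that $T_c$ does vanish in the thermodynamic limit, but not algebraically: for large $L$, the product $T_c\ln L$ stays between two positive constants. The main step is an energy balance showing that a finite fraction of all plastic events must cross a finite barrier, uniformly in size and temperature. It holds for the lattice propagator, the parallel update and the parameters that define the model, with no mean-field approximation. The same balance gives a positive threshold for extremal dynamics, a gap in the distribution of distances to yielding, and an Arrhenius lower bound on the relaxation time. Plastic activity therefore remains exponentially small in $1/T$ even in the runaway regime.

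## I. Introduction

Amorphous solids relax through local plastic rearrangements. Each of them redistributes stress over long distances and can trigger others, so that activity comes in avalanches [1]. Under slow shear the solid organizes into a marginal state, with regions arbitrarily close to yielding, and the mean avalanche size grows as a power of the system size [2]. Without driving, only thermal activation keeps the system moving. In a large sample, a new activation may occur before the previous cascade has ended, and activity then goes on almost without interruption. *How does the temperature at which this happens depend on the size of the sample?*

Ozawa and Biroli [3] introduced a thermal elastoplastic model (EPM) with randomly oriented Eshelby interactions to describe facilitation in glasses. Their simulations, and a mean-field equation of the Hébraud–Lequeux type [4], showed Arrhenius relaxation controlled by a gap in the distribution of local barriers (see also [5]). Tahaei *et al.* [6] related this gap to the critical threshold of an extremal dynamics. They also obtained by scaling arguments a correlation length that diverges algebraically as $T\to0$. As far as we know, the existence of the gap on a finite-dimensional lattice has rested on simulations.

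Korchinski and Rottler [7] compared time scales in a sheared thermal EPM of $N$ blocks. They found an algebraic finite-size temperature, set by the weakest blocks. They also estimated that avalanches cannot remain separate above $T_N=1/\ln N$, where even unstressed blocks supply one activation per unit time. The coalescence of thermal avalanches was later examined in [8].

More recently, Rodriguez-Lopez and Ferrero [9] simulated the undriven model at finite temperature. They identified a temperature $T_c(L)$ above which avalanches fill the system, and fitted $T_c\propto L^{-0.23}$. They favored this power law, while noting that their error bars did not exclude a logarithm. The estimate of [7] cannot settle the matter, since it limits $T_c$ only from above. One needs to know whether blocks with arbitrarily small barriers can sustain the activity by themselves.

Here we prove that they cannot. For the model defined in [9] and all sufficiently large $N=L^2$, we obtain

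$$
\frac{E_*}{\ln(2KN)}\;\le\;T_c(L)\;\le\;\frac{1}{\ln[N/(2\ln N)]},
\tag{1}
$$

with explicit constants $E_*>0$ and $K$. The upper bound is a rigorous form of the estimate in [7]. The lower bound is our main result, and it excludes every power law.

## II. Elastoplastic model and update rules

We follow the rules of Ref. [9]. Each block $i$ of a periodic $L\times L$ lattice carries a scalar stress $\sigma_i$. Its distance to yielding is $x_i=1-|\sigma_i|$, and it is unstable if $x_i\le0$.

At each step a set $A$ of blocks yields, and $A$ contains all unstable blocks. Let $\epsilon_i=\operatorname{sgn}\sigma_i$ on $A$ (with $\operatorname{sgn}0=1$) and $\epsilon_i=0$ elsewhere. The stress drops are

$$
\delta_i=\epsilon_i\,(z_i+|\sigma_i|-1),
$$

where the $z_i$ are independent exponential variables of mean one. All stresses are updated in parallel:

$$
\sigma_i'=\sigma_i-\delta_i+\sum_{j\ne i}G_{ij}\,\delta_j .
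\tag{2}
$$

The propagator has Fourier transform $-h(q,\varphi)$, where $h(0,\varphi)=1$ and

$$
h(q,\varphi)=\frac{4(1-\cos q_{x,\varphi})(1-\cos q_{y,\varphi})}{(2-\cos q_{x,\varphi}-\cos q_{y,\varphi})^2},\qquad q\neq0 .
\tag{3}
$$

Here $(q_{x,\varphi},q_{y,\varphi})$ is the lattice wave vector $q\in[-\pi,\pi]^2$ rotated by $\varphi$. One angle $\varphi$, uniform in $[0,\pi/2]$, is drawn per step for the whole system. On the zone boundary we average (3) over equivalent wave vectors, which amounts to taking the real part of $G_{ij}$.

The initial configuration is any stable one. For each avalanche, $S$ is the number of distinct blocks involved, $S_A$ the number of events and $D$ the number of steps, so $S\le S_A$ and $D\le S_A$. We write $\langle S\rangle$ for the upper limit, as $\mathcal M\to\infty$, of the expected average of $S$ over the first $\mathcal M$ avalanches, and likewise for other observables. No ergodicity is assumed. If an avalanche never ends, we assign $S=N$ to it and to all later ones.

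### A. Thermal dynamics

At each step, stable blocks join $A$ independently with probability

$$
p_{\rm act}(x_i)=\exp(-x_i^{3/2}/T).
\tag{4}
$$

If the resulting set is empty, the avalanche ends. The next one is *triggered* by letting the weakest block yield. A step takes one unit of time, and each trigger after the first is preceded by a waiting time $\exp(x_{\min}^{3/2}/T)$.

### B. Extremal dynamics

Here $A=\{i:x_i<x_0\}$ for a fixed $x_0>0$. When this set is empty, the avalanche ends and the weakest block triggers the next one.

## III. Energy balance of plastic events

We fix the constants

$$
x_*=10^{-3},\qquad E_*=x_*^{3/2},\qquad K=2\times10^6,
\tag{5}
$$

and call an event *deep* if the block yields with $x_i>x_*$. Let $n_j$ be the number of events at step $j=0,1,\dots$, and $n_j^*$ the number of deep ones. This section proves the following statement.

*There is a size $L_0$ such that, for all $L\ge L_0$ and both protocols, at any $T$ or $x_0$,*

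$$
\mathbb E\sum_{j<\ell}n_j\;\le\;K\Big(N+\mathbb E\sum_{j<\ell}n_j^*\Big).
\tag{6}
$$

*Here $\ell$ is any bounded stopping time, in the sense that whether $\ell\le j$ is known once the yielding set of step $j$ has been chosen.*

The proof is a drift argument of the Foster–Lyapunov type [10]. It is a lattice counterpart of the competition between local relaxation and mechanical noise in the Hébraud–Lequeux model [3,4]. The elastic energy alone does not suffice, because an event at threshold increases it on average. However, part of that energy sits in blocks that overshoot the opposite threshold and release it at the next step. We will subtract this part in advance.

### A. Elastic energy

An overbar denotes the average over $\varphi$, and $[f]$ the average of $f(q)$ over wave vectors. We use the same symbol for a function of $q$ and for the corresponding convolution operator. The scalar product is $(a,b)=\sum_i a_ib_i$, with norm $\|a\|$.

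With $g(\varphi)=[h]$, Eq. (2) reads

$$
\sigma'=\sigma-M\delta,\qquad M=1+h-g .
$$

The diagonal elements of $M$ equal one. Define

$$
k=\overline{h-g},\qquad v=\overline{(h-g-k)^2},\qquad \beta=\frac{v}{1+k},\qquad C=1-k-\beta .
$$

Note that $[k]=0$. The Appendix shows that, in the limit $L\to\infty$,

$$
\begin{gathered}
-0.1\le k(q)\le0.23\quad(q\ne0),\qquad 0.4\le k(0)\le0.4262,\\
\beta\le\beta_+(k),\qquad [\beta]<0.137,\qquad [1/\kappa(k)]<1.35 .
\end{gathered}
\tag{7}
$$

The functions $\beta_+(k)$ and $\kappa(k)$ are defined by linear interpolation in Table I. At every $L$, we write $\kappa(q)$ for $\kappa$ evaluated at the limiting value of $k(q)$.

**Table I.** Nodes of $\beta_+$ and $\kappa$. The last two rows concern $q=0$. The coefficients $R$, $P$, $X$ are given by Eq. (14) at $\beta=\beta_+$, and $Y=4(R-0.004)(P-0.004)$. Derived values are rounded.

| $k$ | $\beta_+$ | $\kappa$ | $R$ | $P$ | $X$ | $X^2$ | $Y$ |
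|---|---|---|---|---|---|---|---|
| −0.1 | 0.193 | 0.84 | 0.1126 | 0.0670 | −0.1609 | 0.0259 | 0.0274 |
| 0.056 | 0.165 | 0.77 | 0.0671 | 0.0090 | 0.0123 | 0.0002 | 0.0013 |
| 0.107 | 0.157 | 0.70 | 0.0507 | 0.0360 | 0.0712 | 0.0051 | 0.0060 |
| 0.179 | 0.131 | 0.57 | 0.0417 | 0.1200 | 0.1250 | 0.0156 | 0.0175 |
| 0.23 | 0.115 | 0.35 | 0.0298 | 0.3050 | 0.1679 | 0.0282 | 0.0311 |
| 0.4 | 0.002 | 0.20 | 0.0554 | 0.3980 | 0.1916 | 0.0367 | 0.0810 |
| 0.4262 | 0.002 | 0.20 | 0.0431 | 0.3718 | 0.2301 | 0.0529 | 0.0575 |

As elastic energy we take

$$
Q(\sigma)=\big(\sigma,(1+k)^{-1}\sigma\big).
$$

Until Sec. III D, expectations are conditional on $\sigma$ and $A$. Let $n=|A|=\|\epsilon\|^2$, and let $u$ equal $\sigma$ on $A$ and zero elsewhere. Then $\delta_i=u_i+\epsilon_i(z_i-1)$, so $\delta$ has mean $u$ and independent components of unit variance on $A$.

Since $\overline M=1+k$,

$$
\mathbb E\,Q(\sigma')-Q(\sigma)=-2(\sigma,u)+\mathbb E(\delta,B\delta),\qquad B=\frac{\overline{M^2}}{1+k}=1+k+\beta .
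$$

Using $(\sigma,u)=\|u\|^2$ and $\mathbb E(\delta,B\delta)=(u,Bu)+n[B]$, we obtain the identity

$$
\mathbb E\,Q(\sigma')-Q(\sigma)=-(u,Cu)+(1+[\beta])\,n .
\tag{8}
$$

The stresses of the blocks that do not yield have dropped out. This is the reason for the weight $(1+k)^{-1}$.

### B. Energy held by unstable blocks

Let $w_i=\operatorname{sgn}(\sigma_i)\,(|\sigma_i|-1)_+$ be the overshoot, where $a_+=\max(a,0)$. Define

$$
F(\sigma)=1.6\sum_i|w_i|+(w,\kappa w),\qquad W=Q-F .
\tag{9}
$$

Every unstable block yields, so $\sum_i|w_i|=(\epsilon,w)$. We need a lower bound on $\mathbb E F(\sigma')$.

Let $z_1=-\ln0.18$, and introduce the test field $\zeta_i=-\epsilon_i\psi(z_i)$, with

$$
\psi(z)=0.75\,(z-z_1)_+-0.075 .
$$

The variable $\psi(z)$ has mean $0.06$ and variance $0.75^2(0.36-0.18^2)=0.184275$. Because $\kappa>0$, the new overshoot $w'$ satisfies $(w',\kappa w')\ge2(\zeta,w')-(\zeta,\kappa^{-1}\zeta)$. Hence

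$$
F(\sigma')\ge\sum_{i\in A}\big\{1.6|w_i'|-2\psi(z_i)\,\epsilon_iw_i'\big\}-(\zeta,\kappa^{-1}\zeta).
\tag{10}
$$

For $i\in A$, Eq. (2) gives

$$
-\epsilon_iw_i'\;\ge\;-\epsilon_i\sigma_i'-1=z_i-2+b_i,\qquad b_i=\epsilon_i\big((M-1)\delta\big)_i .
$$

The operator $M-1$ has zero diagonal, so $b_i$ is independent of $z_i$. Its mean is $\epsilon_i(ku)_i$.

If $z_i\le z_1$, the term in braces in (10) is nonnegative. If $z_i>z_1$, which has probability $0.18$, then $Z=z_i-z_1$ is again exponential of mean one, and that term is at least

$$
(1.45+1.5Z)(-\epsilon_iw_i')\ge(1.45+1.5Z)(Z+z_1-2+b_i).
$$

Its expectation is therefore at least

$$
0.18\,\big\{2.95\,(z_1-1+\mathbb Eb_i)+1.5\big\}\ge0.6495+0.531\,\epsilon_i(ku)_i .
$$

By independence of the $z_i$, the last term of (10) has mean

$$
\mathbb E(\zeta,\kappa^{-1}\zeta)=0.0036\,(\epsilon,\kappa^{-1}\epsilon)+0.184275\,[1/\kappa]\,n .
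\tag{11}
$$

The two strict inequalities in (7) persist for large finite $L$. Using $[1/\kappa]<1.35$, we find

$$
\mathbb EF(\sigma')\ge0.4\,n+0.531\,(\epsilon,ku)-0.0036\,(\epsilon,\kappa^{-1}\epsilon).
\tag{12}
$$

### C. Sign of the balance

Write $u=\epsilon+w-y$, where $y_i=\epsilon_i(x_i)_+$ records how far below threshold a block yields. Combining (8), (9), (12) and $[\beta]<0.137$ gives

$$
\begin{aligned}
\mathbb EW(\sigma')-W(\sigma)\le{}&-(\epsilon,R\epsilon)+(\epsilon,Xw)-(w,Pw)\\
&+\big(y,(2C+0.531k)\epsilon\big)+2(y,Cw)-(y,Cy),
\end{aligned}
\tag{13}
$$

with

$$
\begin{aligned}
R&=0.263-0.469\,k-\beta-0.0036/\kappa,\\
P&=1-k-\beta-\kappa,\\
X&=-0.4+1.469\,k+2\beta .
\end{aligned}
\tag{14}
$$

In Fourier space, the first line of (13) is minus a sum of quadratic forms with matrices

$$
\mathsf H=\begin{pmatrix}R&-X/2\\-X/2&P\end{pmatrix}.
$$

The eigenvalues of $\mathsf H$ exceed $0.004$ for every $q$, for the following reasons.

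1. They do so at each node of Table I, where $R>0.004$, $P>0.004$ and $Y>X^2$.
2. The matrix is affine in $(k,\beta,\kappa)$, apart from the concave diagonal term $-0.0036/\kappa$. Its smallest eigenvalue is thus concave, and the bound extends to the segments between nodes.
3. Lowering $\beta$ below $\beta_+$ adds a nonnegative multiple of $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, which cannot lower an eigenvalue.
4. Finite-size corrections to the bounds on $k$ and $\beta$ vanish uniformly in $q$ (Appendix, part 4), so the strict inequality survives for $L\ge L_0$.

We take $L_0$ large enough that also $k\ge-0.11$. Since $C>\kappa\ge0.2$, both $2C$ and $2C+0.531k$ lie between $0$ and $2.25$. Equation (13) now gives

$$
\begin{aligned}
\mathbb EW(\sigma')-W(\sigma)&\le-0.004\,(n+\|w\|^2)+2.25\,\|y\|\,(\sqrt n+\|w\|)\\
&\le-0.002\,n+1266\,\|y\|^2,
\end{aligned}
$$

where we used $2.25\,ab\le0.002a^2+633b^2$ twice. If $n^*$ of the events are deep, then $\|y\|^2\le10^{-6}n+n^*$, because $x_i\le1$. Therefore

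$$
\mathbb EW(\sigma')-W(\sigma)\le-0.0007\,(n-Kn^*).
\tag{15}
$$

This holds for every configuration, however many blocks yield together and however they are arranged.

### D. Counting events

The function $W$ is bounded below. Indeed, $\|\sigma-w\|\le\sqrt N$, $\sum_i|w_i|\le\sqrt N\|w\|$, and $(1+k)^{-1}\ge1-k\ge\kappa+0.004$. Expanding $Q$ around $w$ gives

$$
W\ge0.004\|w\|^2-\Big(\frac{2}{0.89}+1.6\Big)\sqrt N\,\|w\|\ge-1000N .
$$

The initial configuration is stable, so it has $W=Q\le2N$. Each update is bounded linearly in $\sigma$ and $z$, so $W$ has a finite mean at every step.

Multiply (15) at step $j$ by the indicator of $j<\ell$, which is known before that step's $z_i$ and $\varphi$ are drawn. Taking expectations and summing over $j$ yields

$$
0.0007\;\mathbb E\sum_{j<\ell}(n_j-Kn_j^*)\le1002N .
$$

Since $1002/0.0007<K$, this proves (6). From now on $L\ge L_0$.

## IV. Persistence and plastic activity

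In the thermal dynamics, a deep event is either a trigger or an activation over a barrier larger than $E_*$. Whatever the configuration, the mean number of such activations in one step is at most $Ne^{-E_*/T}$.

Step $0$ is a trigger. For $j\ge1$, the indicator of $j<\ell$ is at most that of $j-1<\ell$, which is known before the activations of step $j$ are drawn. If $r_\ell$ denotes the number of deep triggers before step $\ell$, Eq. (6) becomes

$$
\mathbb E\sum_{j<\ell}n_j\le K\big(N+\mathbb E\,r_\ell+Ne^{-E_*/T}\,\mathbb E\,\ell\big).
\tag{16}
$$

Take first a deterministic $\ell\to\infty$ and use $r_\ell\le\ell$. The long-run fraction $a$ of blocks that yield per step obeys

$$
a\le K\big(e^{-E_*/T}+1/N\big).
\tag{17}
$$

Let $f(x)$ be the fraction of blocks with $x_i\le x$, averaged over steps. Each of them yields with probability at least $p_{\rm act}(x)$, so $f(x)\le a\,e^{x^{3/2}/T}$. Hence

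$$
\lim_{T\to0}\,\limsup_{L\to\infty}f(x)=0\qquad\text{for }0\le x<x_* .
\tag{18}
$$

This establishes, for the present lattice model, a gap of the kind observed in Refs. [3,6].

Next let $\ell$ be the first step that occurs at physical time $t$ or later. Then $\ell\le t+1$. The waiting times also give $r_\ell\le1+te^{-E_*/T}$. By (16), the long-run number of events per block and per unit time is

$$
\Gamma\le2Ke^{-E_*/T}.
$$

The persistence $p(t)$ is the fraction of blocks that do not yield in a window of length $t$. Averaged over time origins, it satisfies $1-p(t)\le\Gamma t$. The relaxation time $\tau_\alpha$, at which this average falls to $1/e$, therefore obeys

$$
\tau_\alpha\ge\frac{e^{E_*/T}}{4K}
\tag{19}
$$

at every temperature, uniformly in system size.

## V. Avalanche sizes for extremal dynamics

If $x_0\le x_*$, only triggers can be deep. Let $\ell_{\mathcal M}$ be the step at which avalanche number $\mathcal M+1$ starts. Apply (6) with $\ell=\min(\ell_{\mathcal M},J)$ and let $J\to\infty$. By monotone convergence, the first $\mathcal M$ avalanches contain on average at most $K(N+\mathcal M)$ events. Thus

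$$
\langle S_A\rangle\le K\qquad\text{for }x_0\le x_* .
\tag{20}
$$

The threshold $x_c(L)$ at which avalanches become scale-free up to the system size was observed to decrease with $L$ [9]. Equation (20) shows that it cannot decrease to zero: $\liminf_{L\to\infty}x_c(L)\ge x_*$.

## VI. Avalanche sizes at finite temperature

### A. Intermittent regime

Use the same stopping time in (16). Now $r_\ell\le\mathcal M$. Every step contains at least one event, so $\ell\le\sum_{j<\ell}n_j$. It follows that

$$
\big(1-KNe^{-E_*/T}\big)\,\mathbb E\sum_{j<\ell}n_j\le K(N+\mathcal M).
$$

When $KNe^{-E_*/T}\le1/2$, we may let $J\to\infty$ and then $\mathcal M\to\infty$. All avalanches end with probability one, and

$$
\langle S\rangle,\ \langle D\rangle\le\langle S_A\rangle\le2K
\qquad\text{for }T\le T_-(L)\equiv\frac{E_*}{\ln(2KN)} .
\tag{21}
$$

In particular, the fraction of avalanches with $S\ge s$ is at most $2K/s$, independently of $L$.

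### B. Runaway regime

We now make the estimate of Ref. [7] precise. Realize (4) with independent uniform variables, one per block and step, so that a block yields when its variable is below its yielding probability. Since $x_i\le1$, any variable below $p_0=e^{-1/T}$ forces an event.

A given step has no such variable with probability at most $e^{-Np_0}$. A given block has none during $N$ steps with probability at most $e^{-Np_0}$ as well. Union bounds then give, for every avalanche and whatever its starting configuration,

$$
\operatorname{Prob}(D\le d)\le d\,e^{-Np_0},\qquad \operatorname{Prob}(S<N)\le2Ne^{-Np_0}.
\tag{22}
$$

For the second bound, note that $S=N$ if each of the $N$ steps after the trigger contains a forced event and each block is forced during those steps. Consequently

$$
\operatorname{Prob}(S=N)\ge1-\frac2N
\qquad\text{for }T\ge T_+(L)\equiv\frac1{\ln[N/(2\ln N)]} .
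\tag{23}
$$

At any fixed $T>0$, avalanches in a large system thus cover the lattice and last for a time at least exponential in $N$, with probability tending to one.

### C. Size dependence of $T_c$

In Ref. [9], $T_c(L)$ is the temperature at which the size distribution follows $S^{-\tau}$ without a cutoff up to $S=N$, with $\tau$ between about $1.1$ and $1.5$. Such a distribution has a mean of order $N^{2-\tau}$, which is incompatible with (21) at large $N$. It is also incompatible with (23). Hence $T_-\le T_c\le T_+$, which is Eq. (1).

The conclusion does not depend on this criterion. Choose any reference size $s(N)$ with $2K<s(N)\le N/2$. Then $\langle S\rangle<s(N)$ for all $T\le T_-$, and $\langle S\rangle\ge N-2>s(N)$ for all $T\ge T_+$. Every temperature at which $\langle S\rangle$ crosses $s(N)$ lies between the two bounds. With either definition,

$$
0<E_*\le\liminf_{L\to\infty}T_c\ln N\le\limsup_{L\to\infty}T_c\ln N\le1 .
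\tag{24}
$$

Along any curve $T\propto L^{-\eta}$ with $\eta>0$, the mean avalanche size stays bounded as $L\to\infty$. No such curve can describe the crossover asymptotically.

The published data are consistent with (24). The last row below follows from the values reported in Ref. [9].

| $L$ | 64 | 128 | 256 | 512 | 1024 | 2048 |
|---|---|---|---|---|---|---|
| $T_c$ [9] | 0.0035 | 0.0042 | 0.0040 | 0.0034 | 0.0029 | 0.0025 |
| $T_c\ln N$ | 0.029 | 0.041 | 0.044 | 0.042 | 0.040 | 0.038 |

For $L\ge128$, the product stays within about 8% of $0.041$ while $N$ grows by a factor of 256. This comparison plays no part in the proof.

## VII. Discussion

We have shown that the runaway temperature of the undriven model is of order $1/\ln L$. This proves that $T_c\to0$, as suggested in Ref. [9], and replaces the algebraic law proposed there. The mechanism is expressed by Eq. (15). Events close to threshold lower $W$ on average, so they can continue only if deep events replenish it. Those are activated at a total rate of at most $Ne^{-E_*/T}$. Runaway at temperature $T$ therefore requires a system exponentially large in $1/T$.

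The result also bears on the interpretation of the crossover. The bounds (17) and (19) hold on both sides of $T_c$. At a fixed low temperature, a very large system is almost always active somewhere, yet each block relaxes on an Arrhenius time scale or more slowly. Runaway thus does not imply local fluidization.

The two protocols also differ at large sizes. A small fixed $x_0$ gives a bounded mean size, whereas any fixed $T$ gives $\langle S\rangle\simeq N$. No size-independent correspondence $x_0(T)$ that vanishes with $T$ can match their avalanche statistics. Our bounds do not contradict the algebraic correlation length of Ref. [6], which describes spatial correlations rather than the overlap of events in time.

The constants (5) are far from optimal, and we have not evaluated $L_0$. The lower bound is an asymptotic statement about the rules (2)–(4) and does not predict $T_c$ at the simulated sizes. We have also not proved that $T_c\ln N$ converges. It is natural to conjecture that it tends to the barrier associated with the critical threshold of the sequential extremal dynamics of Ref. [6]. This remains open.

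## Appendix: Bounds on the propagator

We prove (7). In parts 1–3, $[\,\cdot\,]$ is the uniform average over the square $[-\pi,\pi]^2$.

For $q\ne0$ with polar angle $\theta$, set $\rho=|q|/2\le\pi/\sqrt2$, $\phi=\theta-\varphi$ and $\chi=\cos2\phi$. Then $h=1-c^2$, with

$$
c=\frac{\sin^2(\rho\cos\phi)-\sin^2(\rho\sin\phi)}{\sin^2(\rho\cos\phi)+\sin^2(\rho\sin\phi)} .
$$

The mean $m=\overline{c^2}$ and the variance $V=\overline{c^4}-m^2$ depend only on $\rho$. With $\mu=[m]$, we have $k=\mu-m$ for $q\neq0$ and $k(0)=\mu$.

### 1. Angular variance

Let $\xi=\rho/\sqrt2\le\pi/2$. The generating function of the spherical Bessel functions $\mathsf j_l$ [11, §10.56] gives

$$
\sin^2\!\big(\xi\sqrt{1-\chi}\big)=\sin^2\xi-\sum_{l\ge1}a_l\chi^l,\qquad a_l=\frac{\xi^{l+1}}{l!}\,\mathsf j_{l-1}(2\xi).
$$

All $a_l$ are nonnegative, since every $\mathsf j_l$ with $l\ge0$ is nonnegative on $[0,\pi]$. Because $\rho^2\sin^2\phi=\xi^2(1-\chi)$ and $\rho^2\cos^2\phi=\xi^2(1+\chi)$,

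$$
c(\chi)=\frac{\sum_{l\ \rm odd}a_l\chi^l}{\sin^2\xi-\sum_{l\ \rm even}a_l\chi^l}.
$$

At $\chi=1$ the denominator equals $\tfrac12\sin^2\rho>0$. Hence $c$ is an odd power series with nonnegative coefficients and radius of convergence larger than one. Direct evaluation gives $c(1)=1$ and $c'(1)=\rho^2/\sin^2\rho<7.8$. It follows that

$$
c^2=\sum_{j\ge1}p_j\chi^{2j},\qquad p_j\ge0,\qquad\sum_jp_j=1,\qquad\sum_jj\,p_j<8 .
\tag{A1}
$$

Let $m_j=\overline{\chi^{2j}}=\binom{2j}{j}4^{-j}$. Jensen's inequality gives $c^2\ge\chi^{16}$, so

$$
m\ge m_8>0.1963 .
\tag{A2}
$$

The standard deviation of $\chi^{2j}$ is $s_j=(m_{2j}-m_j^2)^{1/2}$. For $j=1,\dots,4$, we have $m_j=\tfrac12,\tfrac38,\tfrac5{16},\tfrac{35}{128}$ and $s_j<0.3536,\ 0.3645,\ 0.3577,\ 0.3488$.

The ratio $m_{2j}/m_j$ decreases, because raising $j$ by one multiplies it by $(4j+1)(4j+3)/(4j+2)^2$. It is below $0.716$ at $j=5$. For $j\ge5$, therefore,

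$$
s_j\le\sqrt{0.716\,m_j-m_j^2}\le\frac{m_j}{3}+0.358\,\frac{\sqrt{10}-1}{3}<\frac{m_j}3+0.2581,
$$

where we bounded a semicircle by its tangent of slope $1/3$. Thus $s_j\le\min(0.3645,\ 0.2581+m_j/3)$ for all $j$. Minkowski's inequality applied to (A1) gives

$$
\sqrt V\le\min\big(0.3645,\ 0.2581+m/3\big).
\tag{A3}
$$

### 2. Angular mean

The function $\Phi(s)=\ln(s/\sin s)=s^2/6+s^4/180+\cdots$ has positive coefficients as a series in $s^2$. For $0<\phi<\pi/4$, define $\gamma$ by

$$
\gamma\chi=\Phi(\rho\cos\phi)-\Phi(\rho\sin\phi).
$$

The difference $\cos^{2l}\phi-\sin^{2l}\phi$ equals $\chi$ for $l=1,2$ and lies in $[0,\chi]$ for larger $l$. Hence

$$
\gamma_0\equiv\rho^2/6+\rho^4/180\le\gamma\le\Phi(\rho).
$$

Now $c=\tanh(\ln\cot\phi-\gamma\chi)$, and the addition formula gives

$$
c=\frac{(1-\nu)\chi}{1-\nu\chi^2},\qquad\nu=\frac{\tanh\gamma\chi}{\chi},\qquad\tanh\gamma_0\le\nu\le\Phi(\rho).
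$$

This expression for $c$ decreases with $\nu$, and $c\ge0$ by part 1. For a constant $\nu<1$, its mean square is $\tfrac12\sqrt{1-\nu}$, as one sees by differentiating $\overline{(1-\nu\chi^2)^{-1}}=(1-\nu)^{-1/2}$. Also $\gamma_0<1$, so $\tanh\gamma_0\ge\gamma_0/(1+\gamma_0^2/3)\ge\gamma_0-\gamma_0^2/4$. We obtain

$$
\tfrac12\sqrt{1-\Phi(\rho)}\le m\le\tfrac12-\tfrac14\gamma_0,
\tag{A4}
$$

where the lower bound applies when $\Phi(\rho)<1$.

From $[\rho^2]=\pi^2/6$ and $[\rho^4]=7\pi^4/180$, the upper bound gives $\mu<0.4262$. The lower bounds (A2) and (A4) then give Table II. For its last column, note that the region $\rho>\rho_1>\pi/2$ lies within four corner triangles of total relative area $\tfrac12\big(1-\sqrt{4\rho_1^2/\pi^2-1}\,\big)^2$.

**Table II.** Bounds valid for $0<\rho\le\rho_1$.

| $\rho_1$ | $m\ge$ | $k\le$ | fraction of the zone with $\rho>\rho_1$ |
|---|---|---|---|
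| $\pi/2$ | 0.3702 | 0.056 | $1-\pi/4$ |
| $\sqrt5\,\pi/4$ | 0.3238 | 0.107 | $\le1/8$ |
| $5\pi/8$ | 0.2480 | 0.179 | $\le1/32$ |
| $\pi/\sqrt2$ | 0.1963 | 0.23 | $0$ |

In the disk $\rho\le\pi/2$, the variable $\rho^2$ is uniformly distributed, and the lower bound in (A4) is concave in $\rho^2$. Its mean is at least the average of its two end values. Hence

$$
\mu\ge\frac\pi4\,\frac{0.5+0.3702}{2}+\Big(\frac78-\frac\pi4\Big)0.3238+\frac3{32}\,0.2480+\frac1{32}\,0.1963>0.4 .
$$

Together with $m\le1/2$, this proves the ranges of $k$ in (7).

The function $1/\kappa(k)-1.261-0.7k$ is convex between nodes. At the first five nodes it is at most $0$, $0$, $0.093$, $0.369$ and $1.436$. Table II and $[k]=0$ therefore give

$$
[1/\kappa]\le1.261+\Big(\frac78-\frac\pi4\Big)0.093+\frac3{32}\,0.369+\frac1{32}\,1.436<1.35 .
$$

### 3. Fluctuations of the diagonal term

Let $\tilde h=h-\overline h$ and $\tilde g=[\tilde h]$, and write $\|f\|_\varphi^2=\overline{f^2}$. For any bounded radial weight $\omega(\rho)$, we claim that

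$$
\big\|[\omega\tilde h]\big\|_\varphi\le0.3645\,(\pi-3)\sup|\omega|\le0.0517\,\sup|\omega| .
\tag{A5}
$$

A circle of fixed $\rho$ meets the square in four arcs centered on the diagonals, with half-width $\vartheta\le\pi/4$. Integrating over these arcs multiplies the harmonic $e^{4il\varphi}$ of $\tilde h$, where $l\neq0$, by a factor of modulus

$$
|2\sin(4l\vartheta)/l|\le2\sin4\vartheta=-\int_{\rm arcs}\cos4\theta\,d\theta .
$$

Apply Parseval's identity and (A3) on each circle, and then Minkowski's inequality in $\rho$. This gives (A5), because

$$
-[\cos4\theta]=8\int_0^1\frac{s^2\,ds}{(1+s^2)^2}-1=\pi-3 .
$$

With $\omega=1$, we get $\|\tilde g\|_\varphi\le0.0517$. For $q\ne0$, use $\sqrt v\le\sqrt V+\|\tilde g\|_\varphi$, Eq. (A3) and $m\le0.4262-k$ to find

$$
\beta\le\frac{\min(0.4162,\ 0.4519-k/3)^2}{1+k}.
$$

We use the first branch for $k\le0.107$ and the second for $k\ge0.107$. Each resulting bound is convex in $k$ and lies below $\beta_+$ at the nodes of its range, hence throughout that range. At $q=0$, $\tilde h$ vanishes and $\beta\le0.0517^2/1.4<0.002$. Thus $\beta\le\beta_+(k)$ for all $q$.

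Finally, take $\omega=k/(1+k)$, so that $|\omega|\le0.187$. Expanding $v=\|\tilde h-\tilde g\|_\varphi^2$ gives

$$
[\beta]=\Big[\frac V{1+k}\Big]-\Big(2-\Big[\frac1{1+k}\Big]\Big)\|\tilde g\|_\varphi^2+2\,\overline{\tilde g\,[\omega\tilde h]} .
$$

On $-0.1\le k\le0.23$, convexity gives $1/(1+k)\le(1.13-k)/1.107$, so $[1/(1+k)]<1.021$. The middle term is therefore nonpositive, and

$$
[\beta]\le0.3645^2\times1.021+2\times0.187\times0.0517^2<0.137 .
$$

This completes the proof of (7).

### 4. Finite lattices

The function $h$ is bounded, and it is uniformly continuous in $(q,\varphi)$ outside any neighborhood of $q=0$. The Riemann sum $g(\varphi)$ therefore converges uniformly in $\varphi$. Away from the zone boundary, $L$ enters $k(q)$ and $v(q)$ only through $g$, so both converge uniformly in $q$, including $q=0$.

On the zone boundary, the equivalent wave vectors have the same modulus. Averaging over them leaves $k$ unchanged and preserves the bound on $\sqrt v$. These modes and $q=0$ form a vanishing fraction of all modes, so $[\beta]$ and $[1/\kappa]$ converge to the integrals bounded above.
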